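\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\title{Equitable Coloring in 1-Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cranston and Mahmoud that, when $r\ge13$, all 1-planar graphs of maximum degree at most $r$ are equitably $r$-colorable.
\end{abstract}

An \emph{$r$-coloring} of a graph $G$ partitions $V(G)$ into $r$ independent sets (possibly empty), called \emph{classes}. It is \emph{equitable} if no two classes differ in size by more than one. The notion is due to Meyer~\cite{Meyer}, who had scheduling in mind: vertices are jobs, edges are conflicts, and the work should be shared evenly among $r$ time slots. The basic result, proved by Hajnal and Szemer\'edi~\cite{HS}, says that one color more than the maximum degree is always enough.

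\begin{thm}[Hajnal--Szemer\'edi]
If $\Delta(G)<r$, then $G$ is equitably $r$-colorable.
\end{thm}

Chen, Lih, and Wu~\cite{CLW} predicted exactly when this extra color can be saved.

\begin{conj}[Equitable $\Delta$-Coloring Conjecture]
Let $G$ be connected, with $\Delta(G)\le r$ and $r\ge3$. Then $G$ is equitably $r$-colorable, unless $G=K_{r+1}$, or $r$ is odd and $G=K_{r,r}$.
\end{conj}

For planar graphs, the conjecture was verified when $r\ge13$ by Zhang and Yap~\cite{ZY}, when $r\ge9$ by Nakprasit~\cite{Nakprasit}, and when $r\ge8$ by Kostochka, Lin, and Xiang~\cite{KLX}. Kierstead, Kostochka, and Xiang~\cite{KKX} proved a list version for $r\ge9$. Liu and Zhang~\cite{LZ} treated general sparse graphs; applied to 1-planar graphs, their theorem requires $r\ge20$. Arguments tailored to the edge density of 1-planar graphs do better. Zhang~\cite{Zhang} reached $r\ge17$; Zhang, Wang, and Xu~\cite{ZWX} reached $r\ge15$; and Cranston and Mahmoud~\cite{CM} obtained the following result, which we reprove.

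\begin{mainthm}
Let $r\ge13$. Every 1-planar graph $G$ with $\Delta(G)\le r$ is equitably $r$-colorable.
\end{mainthm}

The proof in~\cite{CM} reduces to graphs of order divisible by $r$, establishes ten claims, and treats four cases according to the number of ``accessible'' classes. Three of these cases need a second weight function, and two need an exchange involving two specially chosen vertices. Our proof has four short claims and a single count, which finds one vertex and works for any number of accessible classes. It uses 1-planarity only through the standard facts in Lemma~\ref{planar-lem}. As observed in~\cite{CM}, the two edge bounds in that lemma are already enough for the theorem; a closing remark recovers this version too.

\section{Preliminaries}

All graphs are finite and simple. A graph is \emph{1-planar} if it has a drawing in the plane in which no edge is crossed more than once. Paths in digraphs are directed, and may have length $0$. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. The next lemma is well known (see~\cite{CH1,CH2}); we include a proof for completeness.

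\begin{lem}\label{planar-lem}
Let $G$ be a 1-planar graph with $n\ge3$ vertices.
\begin{enumerate}
\item[(a)] $G$ has at most $4n-8$ edges, and hence a vertex of degree at most $7$.
\item[(b)] If $G$ is bipartite, then it has at most $3n-6$ edges.
\item[(c)] $G$ does not contain $K_{3,7}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a 1-planar drawing with the least possible number $k$ of crossings. Edges with a common end do not cross, since otherwise we could swap their initial segments to remove the crossing. So the halves of the crossed edges form a simple bipartite plane graph, with $4k$ edges, on the $n$ vertices and $k$ crossing points. Euler's formula gives $4k\le2(n+k)-4$, that is, $k\le n-2$. Some $k$ edges can be removed to leave a plane graph, which has at most $3n-6$ edges, and at most $2n-4$ if it is bipartite. This yields (a) and (b).

For (c), we may suppose that $G=K_{3,7}$, so $k\le8$. Call a pair of degree-3 vertices \emph{clean} if no edge at one crosses an edge at the other. As $K_{3,3}$ is not planar, the clean pairs form a triangle-free graph on 7 vertices. By Mantel's Theorem, such a graph has at most $\lfloor 7^2/4\rfloor=12$ edges. Each of the remaining pairs needs its own crossing, so $k\ge21-12=9$, a contradiction.
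\end{proof}

We recolor by passing vertices along paths in an auxiliary digraph.

\begin{definition}
Fix an $r$-coloring of an induced subgraph of $G$. A vertex is \emph{movable} to a class $Y$ if it lies outside $Y$ and has no neighbor in $Y$. The digraph $\HH$ has the classes as its vertices, and has an arc $XY$ whenever some vertex of $X$, called a \emph{witness} of the arc, is movable to $Y$.
\end{definition}

\begin{obs}\label{insert-obs}
Let $X_0\cdots X_k$ be a path in $\HH$, and let $z$ be an uncolored vertex movable to $X_0$. To \emph{insert $z$ along this path}, put $z$ in $X_0$ and simultaneously, for $1\le i\le k$, move one witness of $X_{i-1}X_i$ to $X_i$. Each $X_i$ receives just one vertex, which had no neighbor there, so all classes stay independent. The size of $X_k$ grows by one, and no other size changes.
\end{obs}

Here is the plan. We color all of $G$ but one vertex, so that as many classes as possible are accessible, meaning that they have a path in $\HH$ to a class with room to spare. Sparsity gives a strongly connected family $\C$ of at least $r-4$ inaccessible classes. In a suitable accessible class, averaging finds a vertex $v$ with at least nine ``solo'' neighbors. Two of these turn out to be adjacent to all the others, and together with $v$ they give a $K_{3,7}$.

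Most of the tools come from earlier work. Accessible classes, solo neighbors, and averaging over them go back to Kierstead and Kostochka~\cite{KK}. The extremal choice of coloring, the large strong component, Claim~\ref{swap-claim}, and the use of a forbidden $K_{3,m}$ (there with $m=3$) appear in~\cite{KLX}, on which~\cite{CM} also builds. Inducting on vertices, which removes the need for divisibility, follows~\cite{KKX}. Claim~\ref{move-claim}, and the idea of averaging just once with vertices outside $\C$ discounted, are from~\cite{LZ}, where the discount factor is $1/2$. What we add is the final count. With the factor $2/3$, the vertex $v$ has at most three non-solo neighbors in inaccessible classes, and this lets us finish by looking at the classes where $v$ has at most one neighbor.

\section{Proof}

\begin{proof}[Proof of the Main Theorem]
Fix $r\ge13$, and let $G$ be a counterexample with fewest vertices. Let $s:=\lceil|V(G)|/r\rceil$; clearly $s\ge2$. By Lemma~\ref{planar-lem}(a), some vertex $x$ has degree at most 7. By minimality, $H:=G-x$ is equitably $r$-colorable. Since $r(s-1)\le|V(H)|<rs$, in any equitable $r$-coloring of $H$ each class is either \emph{small} (of size $s-1$) or \emph{full} (of size $s$), and at least one is small. A class is \emph{accessible} if $\HH$ has a path from it to a small class.

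Choose an equitable $r$-coloring of $H$ for which the number $a$ of accessible classes is largest. Let $B$ be the union of the other $b:=r-a$ classes. These $b$ classes are full, and every vertex of $B$ has a neighbor in every accessible class.

\begin{claim}\label{a-claim}
We have $1\le a\le7$.
\end{claim}

\begin{proof}
Small classes are accessible, so $a\ge1$. If $a\ge8$, then $x$ is movable to an accessible class. Inserting $x$ along a path from there to a small class colors $G$ equitably, a contradiction.
\end{proof}

\begin{claim}\label{C-claim}
Some family $\C$ of $c\ge r-4$ inaccessible classes induces a strongly connected subdigraph of $\HH$.
\end{claim}

\begin{proof}
Form an undirected graph $\F$ on the $r$ classes, joining two of them when $H$ has fewer than $s$ edges between them. Suppose that a union of components of $\F$ has $m$ classes, where $5\le m\le r-5$. The number of edges of $H$ leaving these classes is at least
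\[
m(r-m)s\ge5(r-5)s\ge3rs>3|V(H)|,
\]
contrary to Lemma~\ref{planar-lem}(b). So no such union exists. If every component had at most 4 classes, then adding components one at a time would give a union with $5\le m\le8\le r-5$. Hence some component $\C$ has at least 5 classes, and therefore at least $r-4$.

If $XY\in E(\F)$ and $X$ is full, then some vertex of $X$ has no neighbor in $Y$, so $XY$ is an arc of $\HH$. Thus every $\F$-neighbor of an accessible class is accessible, whether it is small or full. As $\C$ is connected in $\F$ and $|\C|\ge9>a$, no class of $\C$ is accessible. So all classes of $\C$ are full, and each edge of $\F$ within $\C$ gives arcs in both directions.
\end{proof}

Let $C\subseteq B$ be the union of the classes in $\C$. Note that $c\ge9$ and $0\le b-c\le4-a\le3$.

Let $W$ be an accessible class whose distance in $\HH$ to the set of small classes is largest. Every other accessible class has a path to a small class that avoids $W$ (take a shortest one); this path uses only accessible classes. Also, either $W$ is small or it has a vertex movable to another accessible class. A vertex $u\in B$ is a \emph{solo neighbor} of $v\in W$ if $v$ is its only neighbor in $W$. In that event $W-v+u$ is independent.

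\begin{claim}\label{move-claim}
If $v\in W$ has a solo neighbor in $C$, then $v$ is not movable to any accessible class.
\end{claim}

\begin{proof}
Let $u\in U\in\C$ be a solo neighbor of $v$, and suppose that $v$ is movable to an accessible class $X$. Uncolor $v$, move $u$ to $W$, and insert $v$ along a path from $X$ to a small class that avoids $W$. The new coloring of $H$ is equitable, and $U-u$ is small. The other classes of $\C$ are unchanged, so each has a path to $U-u$. Now at least $c\ge9>a$ classes are accessible, a contradiction.
\end{proof}

\begin{claim}\label{swap-claim}
Let $u\in C$ be a solo neighbor of $v\in W$. If some class $Z\in\C$ contains no neighbor of $v$, except possibly $u$, then $u$ is adjacent to every other solo neighbor of $v$.
\end{claim}

\begin{proof}
Suppose that another solo neighbor $w$ of $v$ is not adjacent to $u$. Take a path within $\C$ from $Z$ to the class $U$ containing $u$. Uncolor $v$ and move $u$ to $W$. With $U-u$ in place of $U$, the path is still a path, since its last class supplies no witness; and $v$ is movable to its first class. Insert $v$ along it. Every class now has its original size.

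The accessible classes other than $W$ are unchanged, so they remain accessible. The class $W-v+u$ is accessible too. Indeed, either it is small, or $W$ had a vertex movable to another accessible class, and this vertex is not $v$ by Claim~\ref{move-claim}. Finally, $w$ is movable to $W-v+u$, so the class now containing $w$ is accessible. This makes $a+1$ accessible classes, a contradiction.
\end{proof}

We turn to the count. For $v\in W$, let $p=p(v)$ and $q=q(v)$ be its numbers of solo neighbors in $C$ and in $B\setminus C$, and let $t=t(v)$ be its number of non-solo neighbors in $B$. Put
\[
f(v):=6p+4q+3t.
\]
Each vertex of $B$ either is a solo neighbor or has at least two neighbors in $W$. So it contributes at least 6 to $\sum_{v\in W}f(v)$ if it lies in $C$, and at least 4 otherwise. Hence
\[
\sum_{v\in W}f(v)\ge6cs+4(b-c)s=(4b+2c)s.
\]
If $p(v)=0$, then $f(v)\le4r<6(r-4)\le4b+2c$. Now either $|W|<s$, or $W$ has a vertex movable to another accessible class, and this vertex has $p=0$ by Claim~\ref{move-claim}. Either way, we can fix $v\in W$ with
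\begin{equation}\label{heavy}
6p+4q+3t>4b+2c.
\end{equation}
In particular $p>0$. By Claim~\ref{move-claim}, $v$ has neighbors in all $a-1$ other accessible classes. Since $d(v)\le r=a+b$, we get
\begin{equation}\label{degree}
p+q+t\le b+1.
\end{equation}
Comparing \eqref{heavy} with six times \eqref{degree}, and then with three times \eqref{degree}, gives
\[
2q+3t<6+2(b-c)\le12
\qquad\text{and}\qquad
3p+q>b+2c-3\ge24.
\]
The first inequality shows that $t\le3$ and $q\le5$. The second shows that $p+q\ge9$, and so $p\ge4$.

Call a solo neighbor of $v$ \emph{universal} if it is adjacent to all the others. We show that at least two are universal. If some class of $\C$ contains no neighbor of $v$, then by Claim~\ref{swap-claim} all $p$ solo neighbors in $C$ are universal. Otherwise $v$ has a neighbor in each of the $c$ classes of $\C$, and at most $b+1\le c+4$ neighbors in $C$ altogether. So at least $c-4\ge5$ of these classes contain exactly one neighbor of $v$. As $t\le3$, at least two of these neighbors are solo, and they are universal by Claim~\ref{swap-claim}.

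Now $v$ and two universal solo neighbors are all adjacent to the remaining $p+q-2\ge7$ solo neighbors. Thus $G$ contains $K_{3,7}$, contradicting Lemma~\ref{planar-lem}(c).
\end{proof}

\begin{remark}
Although the Main Theorem does not need this, we can avoid Lemma~\ref{planar-lem}(c) by varying the weights. Suppose, in place of 1-planarity, only that all subgraphs of $G$ with at least 3 vertices satisfy (a) and (b). Nothing changes before the definition of $f$. Let $e:=b-c$ and $k:=\max\{e,1\}$, and use $f(v):=2kp+(2k-1)q+kt$. Now $\sum_{v\in W}f(v)\ge((2k-1)b+c)s$. Since $a+e\le4$, we have $(2k-1)a\le6<c$, so $p(v)=0$ implies $f(v)\le(2k-1)r<(2k-1)b+c$. As before, some $v$ satisfies \eqref{degree} and $f(v)>(2k-1)b+c\ge2kb-k$. Hence
\begin{gather*}
kt\le2k(b+1)-f(v)<3k,\qquad p\ge f(v)-(2k-1)(b+1)>c-(2k-1)\ge4,\\
2(p+q)+t\ge f(v)/k>2b-1.
\end{gather*}
So $t\le2$, $p\ge5$, and $p+q\ge b-1\ge8+e$. The argument above now gives at least $\min\{p,\,c-(e+1)-t\}\ge\min\{5,6-e\}$ universal solo neighbors. If $e\le2$, then $v$, four universal solo neighbors, and four more solo neighbors span at least 30 edges on 9 vertices, violating~(a). If $e=3$, then $v$ and three universal solo neighbors form one side of a $K_{4,8}$, violating~(b).
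\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{CLW}
B.-L. Chen, K.-W. Lih, and P.-L. Wu.
Equitable coloring and the maximum degree.
{\em European J. Combin.}, 15(5):443--447, 1994.

\bibitem{CM}
D.~W. Cranston and R.~Mahmoud.
Equitable coloring in 1-planar graphs.
{\em Discrete Math.}, 348:114286, 2025. arXiv:2311.14915.

\bibitem{CH1}
J.~Czap and D.~Hud\'ak.
1-planarity of complete multipartite graphs.
{\em Discrete Appl. Math.}, 160:505--512, 2012.

\bibitem{CH2}
J.~Czap and D.~Hud\'ak.
On drawings and decompositions of 1-planar graphs.
{\em Electron. J. Combin.}, 20(2):\#P54, 2013.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi.
Proof of a conjecture of P.~Erd\H{o}s.
In {\em Combinatorial Theory and its Applications}, pages 601--623. North-Holland, 1970.

\bibitem{KK}
H.~A. Kierstead and A.~V. Kostochka.
A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring.
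{\em Combin. Probab. Comput.}, 17:265--270, 2008.

\bibitem{KKX}
H.~A. Kierstead, A.~Kostochka, and Z.~Xiang.
Equitable list coloring of planar graphs with given maximum degree.
arXiv:2309.00989, 2023.

\bibitem{KLX}
A.~Kostochka, D.~Lin, and Z.~Xiang.
Equitable coloring of planar graphs with maximum degree at least eight.
arXiv:2305.12041, 2023.

\bibitem{LZ}
W.~Liu and X.~Zhang.
Equitable coloring of sparse graphs.
arXiv:2411.19801, 2024.

\bibitem{Meyer}
W.~Meyer.
Equitable coloring.
{\em Amer. Math. Monthly}, 80:920--922, 1973.

\bibitem{Nakprasit}
K.~Nakprasit.
Equitable colorings of planar graphs with maximum degree at least nine.
{\em Discrete Math.}, 312(5):1019--1024, 2012.

\bibitem{Zhang}
X.~Zhang.
On equitable colorings of sparse graphs.
{\em Bull. Malays. Math. Sci. Soc.}, 39(1):S257--S268, 2016.

\bibitem{ZWX}
X.~Zhang, H.~Wang, and L.~Xu.
Equitable coloring of three classes of 1-planar graphs.
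{\em Acta Math. Appl. Sin. Engl. Ser.}, 34:362--372, 2018.

\bibitem{ZY}
Y.~Zhang and H.-P. Yap.
Equitable colorings of planar graphs.
{\em J. Combin. Math. Combin. Comput.}, 27:97--105, 1998.

\end{thebibliography}
}

\end{document}
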